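\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\bmax}{\beta_{\max}}

\title{A Short Proof of the Optimal Simulated Annealing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Guo, Liu, Yang, Yin, and Zhang that one round of $O(q\varepsilon^{-2}\log h)$ Gibbs samples suffices to estimate a ratio of partition functions.
When the steps of the cooling schedule grow by a factor of $1+1/q$, the moment of order $2+1/q$ of the product estimator telescopes.
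Only the two ends of the schedule then need to be examined.
\end{abstract}

\section{Introduction}

Many approximate counting algorithms work by drawing random samples, an approach put in general form by Jerrum, Valiant, and Vazirani~\cite{JVV86}.
When the quantity to be counted is a partition function, the usual method is \emph{simulated annealing}: one samples along a sequence of parameters, called a \emph{cooling schedule}, and multiplies estimates of the consecutive ratios.

We work in the setting of~\cite{GLYYZ26}.
A Hamiltonian on a finite set $\Omega$ is a function $H:\Omega\to\{0\}\cup[1,\infty)$ that vanishes somewhere.
Its \emph{partition function} and \emph{Gibbs distribution} at $\beta\in\mathbb R\cup\{-\infty\}$ are
\[
  Z(\beta)=\sum_{X\in\Omega}\e^{\beta H(X)},
  \qquad
  \mu_\beta(X)=\frac{\e^{\beta H(X)}}{Z(\beta)}.
\]
We use the convention $\infty\cdot0=0$, so that $Z(-\infty)=|H^{-1}(0)|$.
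Since $H\ge0$, the function $Z$ is nondecreasing.

\begin{definition}[Oracle model]
An instance comes with endpoints $-\infty\le\bmin\le\bmax<\infty$.
An oracle call specifies some $\beta\in[\bmin,\bmax]$ and is answered with the number $H(X)$, where $X$ is a fresh sample from $\mu_\beta$.
\end{definition}

The quantity to be estimated is $Q=Z(\bmax)/Z(\bmin)$.
Besides the endpoints, the algorithm is given numbers $q\ge1$ and $h\ge2$ with
\[
  Q\le\e^q,\qquad \E_{X\sim\mu_{\bmax}}[H(X)]\le h.
\]
It is \emph{non-adaptive} if it chooses all of its queries before seeing any answer, and so needs only one round of sampling.

The classical non-adaptive algorithms~\cite{DFK91,BSVV08} make $O(q^2\varepsilon^{-2}\log h)$ calls to reach relative error $\varepsilon$.
Adaptive schedules brought the dependence on $q$ down to nearly linear~\cite{SVV09}, and eventually gave $O(q\varepsilon^{-2}\log h)$ calls~\cite{Hub15,Kol18,HK24}.
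Harris, Kolmogorov, Liu, Yin, and Zhang~\cite{HKLYZ26} matched this bound in three rounds, and came within a factor of $\log h$ of it in one round.
Guo, Liu, Yang, Yin, and Zhang~\cite{GLYYZ26} then removed that factor.
We give a new proof of their main theorem.

\begin{restatable}[Upper bound~\cite{GLYYZ26}]{theorem}{upperbound}
\label{thm:main}
Let $0<\varepsilon<1$.
Some non-adaptive algorithm makes $O(q\varepsilon^{-2}\log h)$ oracle calls and, with probability at least $3/4$, outputs a number $\widehat Q$ with $|\widehat Q-Q|\le\varepsilon Q$.
\end{restatable}

The simplest earlier proof that we know is the original one, whose analysis is reused in~\cite[Section~8]{CGVY26}.
It bounds the derivative of $\log Z$ at every point of a two-phase schedule and deduces that each step changes $\log Z$ by at most $1$.
It then compares the slopes of $\log Z$ on neighboring intervals to bound a sum of logarithmic second moments.
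Our proof needs none of these steps, as Table~\ref{tab:proofs} summarizes.
Its only tools are the inequalities of Jensen and Chebyshev.

\begin{table}[ht]
\centering
\small
\caption{Comparison of the Two Proofs}
\label{tab:proofs}
\medskip
\begin{tabular}{lll}
\toprule
 & \cite{GLYYZ26} & This note\\
\midrule
Schedule & two phases and a stopping rule & one formula\\
Steps whose ratio is bounded & all & first and last\\
Interior of the product & slope comparisons for $\log Z$ & exact cancellation\\
Bound on the relative second moment & $\e^3$ & $2\e^2$\\
\bottomrule
\end{tabular}
\end{table}

The paper~\cite{GLYYZ26} also proves lower bounds, which show that Theorem~\ref{thm:main} is optimal for a wide range of parameters.
They are separate results, and we neither use nor reprove them.

\section{Proof of the Upper Bound}

We run the standard product estimator on a schedule whose steps form a geometric progression.

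\upperbound*

As in~\cite{GLYYZ26}, we bound a moment of the entire product at once.
This idea comes from Feng, Guo, Yin, and Zhang~\cite{FGYZ21}, and~\cite{GLYYZ26} credits it to Weiming Feng.
On an equally spaced schedule, squaring a factor of the estimator turns one step into two, so the second moments telescope.
Our observation is that if each step is $\rho$ times the previous one, the same cancellation occurs for the power $1+\rho$.
This power exceeds $2$, so it controls the variance, and for $\rho=1+1/q$ the excess costs only a factor of $Q^{1/q}\le\e$.

The schedule is a one-phase variant of those in~\cite{BSVV08,HKLYZ26}, from which we take the growth rate $1+1/q$ and the final jump to $\bmin$.
We may assume $\bmin<\bmax$, since otherwise $Q=1$.
Set
\[
  \rho=1+\frac1q,\qquad
  \ell=\lceil\log_\rho(h+1)\rceil,\qquad
  T=\min\{q,\ \bmax-\bmin\},
\]
and define
\begin{equation}\label{eq:schedule}
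  \beta_i=\bmax-T\cdot\frac{\rho^i-1}{\rho^\ell-1}
  \qquad (0\le i\le\ell+1).
\end{equation}
These points decrease, with $\beta_0=\bmax$ and $\beta_\ell=\max\{\bmin,\bmax-q\}$.
The extra point $\beta_{\ell+1}$ appears only in the analysis and is never queried.
The steps $d_i=\beta_i-\beta_{i+1}$ satisfy
\[
  d_{i+1}=\rho d_i,\qquad d_0=\frac{T}{q(\rho^\ell-1)}\le\frac1h.
\]
Also $\ell=O(q\log h)$, because $\log\rho\ge1/(q+1)$.

By the definition of $\mu_\beta$, for all $\beta\in\mathbb R$ and $t\in[0,\infty]$,
\begin{equation}\label{eq:tilt}
  \E_{X\sim\mu_\beta}\bigl[\e^{-tH(X)}\bigr]=\frac{Z(\beta-t)}{Z(\beta)}.
\end{equation}
We need one standard estimate at each end of the schedule.

\begin{lemma}\label{lem:ends}
We have $Z(\beta_1)\ge Z(\bmax)/\e$ and $Z(\beta_{\ell+1})\le2Z(\bmin)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tilt} and Jensen's inequality, $Z(\beta_1)/Z(\bmax)\ge\e^{-d_0h}\ge1/\e$.
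For the second bound, every state has $H=0$ or $H\ge1$, so
\[
  Z(\bmax-q)\le Z(-\infty)+\e^{-q}Z(\bmax)\le2Z(\bmin).
\]
The bound follows because $Z$ is nondecreasing and $\beta_{\ell+1}\le\max\{\bmin,\bmax-q\}$.
\end{proof}

We now define the estimator.
For independent samples $X_i\sim\mu_{\beta_i}$, $0\le i\le\ell$, let
\begin{equation}\label{eq:estimator}
  Y_i=\e^{-d_iH(X_i)}\quad(0\le i<\ell),\qquad
  Y_\ell=\e^{-(\beta_\ell-\bmin)H(X_\ell)},\qquad
  Y=\prod_{i=0}^{\ell}Y_i.
\end{equation}

\begin{algorithm}[ht]
\caption{Product estimator on the schedule~\eqref{eq:schedule}}
\label{alg:main}
\KwIn{$\bmin$, $\bmax$, $q$, $h$, and $\varepsilon$.}
\KwOut{An estimate $\widehat Q$ of $Q$.}
Query each of $\beta_0,\ldots,\beta_\ell$ exactly $M=\lceil224/\varepsilon^2\rceil$ times\;
Form $M$ independent copies of $Y$ by~\eqref{eq:estimator}, and let $\overline Y$ be their average\;
\Return{$\widehat Q=1/\overline Y$ if $\overline Y>0$, and $\widehat Q=0$ otherwise}\;
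\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} makes $M(\ell+1)=O(q\varepsilon^{-2}\log h)$ calls, all at predetermined points of $[\bmin,\bmax]$.
By independence and~\eqref{eq:tilt},
\[
  \E[Y]=\frac{Z(\bmin)}{Z(\beta_\ell)}\prod_{i=0}^{\ell-1}\frac{Z(\beta_{i+1})}{Z(\beta_i)}=\frac1Q.
\]

Let $p=1+\rho=2+1/q$.
For $i<\ell$ we have $pd_i=d_i+d_{i+1}$, so~\eqref{eq:tilt} gives $\E[Y_i^p]=Z(\beta_{i+2})/Z(\beta_i)$.
Moreover, $Y_\ell^p\le Y_\ell$ since $0\le Y_\ell\le1$.
Hence
\begin{equation}\label{eq:moment}
  \E[Y^p]
  \le\frac{Z(\bmin)}{Z(\beta_\ell)}\prod_{i=0}^{\ell-1}\frac{Z(\beta_{i+2})}{Z(\beta_i)}
  =\frac{Z(\bmin)\,Z(\beta_{\ell+1})}{Z(\bmax)\,Z(\beta_1)}
  \le\frac{2\e}{Q^2},
\end{equation}
where the last inequality is Lemma~\ref{lem:ends}.
Thus $\E[(QY)^p]\le2\e\,Q^{1/q}\le2\e^2$.
As $p\ge2$, Jensen's inequality gives $\E[(QY)^2]\le(2\e^2)^{2/p}\le2\e^2<15$.

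So $QY$ has mean $1$ and variance less than $14$.
By Chebyshev's inequality,
\[
  \Pr\bigl[|Q\overline Y-1|>\varepsilon/2\bigr]\le\frac{56}{M\varepsilon^2}\le\frac14.
\]
Outside this event $Q\overline Y\ge1/2$, and therefore $|\widehat Q/Q-1|=|1-Q\overline Y|/(Q\overline Y)\le\varepsilon$.
\end{proof}

\paragraph{Remark.}
Because $Z$ is nondecreasing, \eqref{eq:moment} holds for any decreasing schedule with $\beta_0=\bmax$, $d_0\le1/h$, $d_{i+1}\le\rho d_i$, $\beta_\ell\ge\bmin$, and $\beta_{\ell+1}\le\max\{\bmin,\bmax-q\}$.
The two-phase schedule in~\cite{GLYYZ26} meets these conditions if $\beta_\ell$ is its last point before $\bmin$ and $\beta_{\ell+1}$ is where its next step would land.
The same argument therefore also bounds the variance of the original algorithm.

\section*{AI Disclosure}
The proof and the text of this note were produced by an AI system.

\begin{thebibliography}{GLYYZ26}
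\small

\bibitem[B\v{S}VV08]{BSVV08}
I.~Bez\'akov\'a, D.~\v{S}tefankovi\v{c}, V.~V.~Vazirani, and E.~Vigoda.
Accelerating simulated annealing for the permanent and combinatorial counting problems.
\emph{SIAM J. Comput.}, 37(5):1429--1454, 2008.

\bibitem[CGVY26]{CGVY26}
X.~Chen, H.~Guo, E.~Vigoda, and X.~Yang.
An $\widetilde O(n^3)$-time FPRAS for the permanent.
arXiv:2609.20717, 2026.

\bibitem[DFK91]{DFK91}
M.~Dyer, A.~Frieze, and R.~Kannan.
A random polynomial-time algorithm for approximating the volume of convex bodies.
\emph{J. ACM}, 38(1):1--17, 1991.

\bibitem[FGYZ21]{FGYZ21}
W.~Feng, H.~Guo, Y.~Yin, and C.~Zhang.
Fast sampling and counting $k$-SAT solutions in the local lemma regime.
\emph{J. ACM}, 68(6), 2021. arXiv:1911.01319.

\bibitem[GLYYZ26]{GLYYZ26}
H.~Guo, H.~Liu, X.~Yang, Y.~Yin, and Y.~Zhang.
Optimal simulated annealing for partition function estimation.
arXiv:2609.20337, 2026.

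\bibitem[HK24]{HK24}
D.~G.~Harris and V.~Kolmogorov.
Parameter estimation for Gibbs distributions.
\emph{ACM Trans. Algorithms}, 2024.

\bibitem[HKLYZ26]{HKLYZ26}
D.~G.~Harris, V.~Kolmogorov, H.~Liu, Y.~Yin, and Y.~Zhang.
Near-optimal parallel approximate counting via sampling.
arXiv:2604.01263, 2026.

\bibitem[Hub15]{Hub15}
M.~Huber.
Approximation algorithms for the normalizing constant of Gibbs distributions.
\emph{Ann. Appl. Probab.}, 25(2):974--985, 2015.

\bibitem[JVV86]{JVV86}
M.~R.~Jerrum, L.~G.~Valiant, and V.~V.~Vazirani.
Random generation of combinatorial structures from a uniform distribution.
\emph{Theoret. Comput. Sci.}, 43:169--188, 1986.

\bibitem[Kol18]{Kol18}
V.~Kolmogorov.
A faster approximation algorithm for the Gibbs partition function.
In \emph{Proceedings of COLT}, 2018.

\bibitem[\v{S}VV09]{SVV09}
D.~\v{S}tefankovi\v{c}, S.~Vempala, and E.~Vigoda.
Adaptive simulated annealing: a near-optimal connection between sampling and counting.
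\emph{J. ACM}, 56(3), 2009.

\end{thebibliography}

\end{document}
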